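\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\stc}{\operatorname{sc}}
\newcommand{\ta}{{\tt a}}
\newcommand{\tb}{{\tt b}}
\newcommand{\tc}{{\tt c}}
\newcommand{\te}{{\tt e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{The Noncommutative Frobenius Number\\ of a Fixed Number of Words Is Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a set of $k$ words of length at most $n$ such that $S^*$ is co-finite. Over one letter, the length of the longest omitted word is the classical Frobenius number, which can be quadratic in $n$ even for $k=2$. Over larger alphabets it can be exponential in $n$. We show that over every alphabet with at least two letters it is at most $2^{O(k)}n$, and that this is optimal up to the constant in the exponent. For fixed $k$ we also show that the largest possible number of omitted words is $n^{2^{\Theta(k)}}$, and that without co-finiteness the largest state complexity of $S^*$ has order $n^{k-1}$ when $k\ge3$. Finally, we extend Kannan's theorem to free monoids: for fixed $k$, the Frobenius problem is solvable in polynomial time, even when the words are given by straight-line programs.
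\end{abstract}

\section{Introduction}

Given positive integers $a_1,\ldots,a_k\le n$ with no common factor, let $g$ be the greatest integer that is not a sum of copies of them. Two of the basic facts about this {\it Frobenius number} concern its size and its computation. First, $g<n^2$, and the pair $n-1,n$ shows that the order $n^2$ is attained. Second, Kannan \cite{Kannan} proved that for fixed $k$ one can compute $g$ in time polynomial in $\log n$, although the problem is NP-hard when $k$ varies. See \cite{RA} for a survey.

Kao, Shallit, and Xu \cite{KSX} posed the problem for words. Here $S$ is a set of $k$ nonempty words of length at most $n$ over an alphabet $\Sigma$, and coprimality becomes the requirement that $S^*$ be co-finite. Their main quantities are the length $\cL$ of a longest word omitted by $S^*$, the number $\cM$ of omitted words, and the number $\stc(S^*)$ of states in the minimal DFA for $S^*$.

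They showed that $\cL$ can be exponential in $n$, using exponentially many words; see also Xu's thesis \cite{Xu}. They listed fixed $k$ among the cases to be studied, and bounded the state complexity for $k=2$. Mika and Szyku{\l}a \cite{MS} proved that deciding co-finiteness is PSPACE-complete, that $\cL=O(kn2^n)$, and that $\cL$ can be $2^{\Omega(m^{1/5})}$, where $m$ is the total length of $S$. These results leave open what becomes of the two classical facts when the number of words is bounded. We know of no earlier bound on $\cL$ that is polynomial in $n$ for every fixed $k$.

\begin{example}
One might expect two letters to be at least as bad as one. Indeed, the star of
$$\{\ta^p,\ta^{p+1}\}\cup\{\ta^i\tb\ta^j : 0\le i,j<p\}$$
contains every word over $\{\ta,\tb\}$ in which $\tb$ occurs, so $\cL=p^2-p-1$ while $n<2p$. However, the number of words grows with $p$.
\end{example}

We show that such growth is unavoidable. For fixed $k$, quadratic behavior occurs {\it only} in the commutative case. Our results for $|\Sigma|\ge2$ are as follows; the lower bounds already hold over two letters.

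\begin{itemize}
\item If $S^*$ is co-finite, then $\cL<\stc(S^*)\le113k^316^kn$. There are examples with $\cL\ge2^{\Omega(k)}n$ (Theorems~\ref{linear} and~\ref{lower}).

\item If $S^*$ is co-finite, then $\cM=O_k(n^{k8^k})$, and the exponent must be exponential in $k$ (Theorems~\ref{count} and~\ref{lower}).

\item Without co-finiteness, the largest value of $\stc(S^*)$ is $\Theta_k(n^{k-1})$ for each $k\ge3$ (Theorem~\ref{general}).

\item Co-finiteness can be decided, and $\cL$ and $\cM$ computed, in time $2^{O(k)}n^{O(1)}$. The dependence on $k$ is optimal under the Exponential Time Hypothesis (Theorem~\ref{fpt}).

\item For fixed $k$, the same tasks take polynomial time when the words are given by straight-line programs (Theorem~\ref{kannan}).
\end{itemize}

The linear bound has two ingredients. The first is that, outside long periodic stretches, only $O(k)$ bits of information about factorizations can cross a suitably chosen position. We find this position with the critical factorization theorem, following its classical use in bounding the number of disjoint interpretations of a word \cite[Chapter~8]{Lothaire}. The second concerns periodic stretches. A second letter lets us interrupt such a stretch anywhere, and co-finiteness then forces it to have factorizations with short period. These rule out the quadratic delay seen over one letter.

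\section{Cutting a factorization}

We write words on consecutive integer {\it cells}, numbered as convenient. The letter of $w$ in cell $i$ is $w[i]$, and $w[i,j)=w[i]\cdots w[j-1]$. A {\it placement} $(x,s)$ is a word $x\in S$ written on the cells $s,\ldots,e-1$. We call $s$ its start and $e=s+|x|$ its end, and say that it {\it covers} these cells. It {\it agrees} with $w$ if the two have the same letter in every common cell. It is {\it live} in a finite or right-infinite word $w$ if it agrees with $w$, it starts in a cell of $w$, and the part of $w$ before that cell is in $S^*$. A live placement may extend past the end of $w$.

For a finite word $w$ put
$$P(w)=\{p : p\text{ is a proper prefix of a word of $S$, and }w\in S^*p\}.$$
The set $P(w)$ and a letter $\alpha$ determine $P(w\alpha)$, and $w\in S^*$ if and only if $\epsilon\in P(w)$. So these sets are the states of a DFA for $S^*$, and we call them {\it states}.

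\begin{lemma}\label{cut}
Let $c$ be a cell of $w$. Then $P(w)$ is determined by the suffix of $w$ starting at $c$ and the set of live placements covering $c$, with positions measured from $c$.
\end{lemma}

\begin{proof}
In a factorization $w=y_1\cdots y_jp$ with all $y_i\in S$, the cell $c$ lies in $p$ or in some $y_i$. So a proper prefix $p$ of a word of $S$ belongs to $P(w)$ exactly when some live placement covering $c$ either extends past the end of $w$ and meets $w$ in $p$, or lies within $w$ and is followed by a word of $S^*p$.
\end{proof}

Let $v$ have least period $\pi$. A cell $c$ of $v$ is {\it critical} if there is no $\delta$ with $0<\delta<\pi$ such that
\begin{equation}\label{local}
v[i]=v[i+\delta]\quad\text{whenever $c-\delta\le i<c$ and both cells belong to $v$.}
\end{equation}
The critical factorization theorem of C\'esari, Vincent, and Duval says that one of the first $\pi$ cells of a nonempty word is critical; see \cite{Lothaire,CP}.

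\begin{lemma}\label{spacing}
If placements $(x,s)$ and $(x,s+\delta)$, with $\delta>0$, agree with $v$ and cover $c$, then (\ref{local}) holds. In particular, $\delta\ge\pi$ if $c$ is critical.
\end{lemma}

\begin{proof}
We have $s\le c-\delta$. So for $c-\delta\le i<c$ the first placement covers $i$, and the second has the same letter of $x$ in cell $i+\delta$.
\end{proof}

A {\it Lyndon word} is a primitive word that is lexicographically least among its conjugates. The {\it Lyndon root} of a nonempty word is the Lyndon conjugate of its primitive root. From now on $z$ denotes a Lyndon word, $\pi=|z|$, and $Z$ is the bi-infinite word of period $\pi$ with $Z[0,\pi)=z$. Lyndon words are unbordered, so cell $0$ is critical both in $Z$ and in $Z[-2\pi,\pi)$. By the theorem of Fine and Wilf \cite{FW}, if $z\ne z'$, then every common factor of $Z$ and $Z'$ is shorter than $|z|+|z'|$.

A {\it $z$-run} in a word $w$ is an occurrence
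$$w=u\,Z[b,d)\,v,\qquad -2\pi<b\le-\pi,\quad d>\pi,$$
where $u$ does not end with $Z[b-1]$ and $v$ does not begin with $Z[d]$. When discussing a run we number the cells of $w$ so that it occupies $b,\ldots,d-1$. Cell $0$ is its {\it origin}, and $d$ is its {\it reach}. Every occurrence of a factor of $Z$ of length at least $3\pi$ lies in a $z$-run.

\begin{lemma}\label{candidates}
For each $z$ there is a set $\cC_z$ of at most $3k$ placements covering $0$ with the following property. For every $z$-run $Z[b,d)$ in a word $w$, each live placement that covers $0$, but does not cover both $b-1$ and $d$, belongs to $\cC_z$.
\end{lemma}

\begin{proof}
Let $(x,s)$ be such a placement, with end $e$. If $s\ge b$, then $-2\pi<s\le0$ and the placement agrees with $Z[-2\pi,\pi)$. By Lemma~\ref{spacing}, each $x$ has at most two such placements covering $0$.

If $s<b$, then $e\le d$. So $x$ ends with $Z[b,e)$, which is longer than $\pi$, and the preceding letter of $x$ is not $Z[b-1]$. Thus $Z[b,e)$ is the longest suffix of $x$ with period $\pi$. As $z$ is primitive, the first $\pi$ letters of this suffix determine $b$ modulo $\pi$, and hence determine $b$ and $e$. This gives at most one more placement for each $x$.
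\end{proof}

Let $\cR$ be the set of Lyndon words $z$ such that some word of $S$ begins with a factor of $Z$ of length $3|z|$.

\begin{proposition}\label{dichotomy}
There is a family of at most $kn16^k$ states such that every word $w$ satisfies one of the following:
\begin{itemize}
\item[(a)] $P(w)$ belongs to the family;
\item[(b)] $w$ ends with a $z$-run $Z[b,d)$ for some $z\in\cR$, and every member of $P(w)$ is a suffix of this run.
\end{itemize}
For given $z$ and $d$, at most $8^k$ states arise in case (b).
\end{proposition}

\begin{proof}
Put $\emptyset$ and $\{\epsilon\}$ in the family if they are states. For any other state $P(w)$, let $p$ be its longest member, $\ell=|p|$, and $\pi$ the least period of $p$.

Suppose $\ell<3\pi$. Number the cells so that $p=w[0,\ell)$, and fix a critical cell $c<\pi$ of $p$. By the maximality of $p$, a live placement covering $c$ has its start in $[0,c]$ or its end in $(c,\ell]$. By Lemma~\ref{spacing}, among the placements of a given word that agree with $p$ and cover $c$, at most one is of the first kind and at most three are of the second. By Lemma~\ref{cut}, at most $2^{4k}$ states have longest member $p$. We put all these states in the family, which then has at most $2+k(n-1)16^k\le kn16^k$ members.

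Suppose $\ell\ge3\pi$. The first $\pi$ letters of $p$ form a primitive word, whose Lyndon conjugate $z$ is in $\cR$. The suffix $p$ lies in a $z$-run, so (b) holds.

In case (b) no live placement covers both $b-1$ and $d$, since it would give a member of $P(w)$ longer than the run. By Lemmas~\ref{cut} and~\ref{candidates}, the state is determined by $z$, $d$, and a subset of $\cC_z$.
\end{proof}

For $z\in\cR$, let $n_z$ be the greatest length of a factor of $Z$ that is a prefix or a suffix of a word of $S$. Thus $3|z|\le n_z\le n$.

\begin{lemma}\label{sums}
We have $\sum_{z\in\cR}n_z\le4kn$ and $\sum_{z\in\cR}1/|z|\le2k$.
\end{lemma}

\begin{proof}
Fix $x\in S$. Let $\ell_z$ be the length of its longest prefix that is a factor of $Z$, and consider only those $z$ with $\ell_z\ge3|z|$. If $z\ne z'$ are two of them and $|z|\le|z'|$, then
$$\min(\ell_z,\ell_{z'})<|z|+|z'|<\ell_{z'}.$$
Hence $3|z|\le\ell_z<|z|+|z'|$, which gives $|z|<|z'|/2$ and $\ell_z<\ell_{z'}/2$. Therefore $\sum\ell_z\le2n$ and $\sum1/|z|\le2$. The same holds for suffixes. Now sum over $x\in S$.
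\end{proof}

\section{State complexity results}

It remains to see how far a run can go on producing new states. Fix $z\in\cR$. A {\it path} from $i$ to $j$, where $i\le j$, is a factorization of $Z[i,j)$ into words of $S$, viewed as a sequence of placements. Its {\it boundaries} are $i$ and the ends of these placements. We write $i\to j$ if there is such a path. Paths can be translated by multiples of $\pi$.

Call a placement {\it crossing} if it agrees with $Z$ and covers a multiple of $\pi$.

\begin{lemma}\label{paths}
\
\begin{itemize}
\item[(a)] The starts of all crossing placements of a word $x$ are congruent modulo $\pi$. In particular, these placements all cover the same number $\rho(x)$ of multiples of $\pi$.
\item[(b)] If $i\to j$ and $h\ge1$, then $i\to j'$ for some $j'\equiv j\pmod{h\pi}$ with $j'-i\le2hkn_z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Translate two such placements by multiples of $\pi$ so that both cover $0$. Suppose their starts now differ by $\delta>0$. By Lemma~\ref{spacing}, we have $\delta\ge\pi$ and $Z[i]=Z[i+\delta]$ for $\delta$ consecutive values of $i$. So $Z$ has period $\delta$, and $\pi$ divides $\delta$.

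(b) Whenever two boundaries are congruent modulo $h\pi$, delete the part between them and translate the rest. When this is no longer possible, part (a) shows that at most $hk$ crossing placements remain. Each has length at most $n_z$. The gaps before, between, and after them contain no multiple of $\pi$. So the length of the path is at most $hkn_z+(hk+1)\pi\le2hkn_z$.
\end{proof}

Put $K=(k+2)2^k+1$. The next lemma is where we use a second letter.

\begin{lemma}\label{shortcycle}
Suppose $|\Sigma|\ge2$ and $S^*$ is co-finite. For every integer $j$ there are integers $i$ and $h$, with $1\le h\le K$ and $j-2kn_z\le i\le j$, such that $i-h\pi\to i$ and $i\to j$.
\end{lemma}

\begin{proof}
Choose a letter $\alpha\ne Z[j-1]$ and a word $y$ longer than every omitted word. For $1\le t\le K$ put $b_t=j-t\pi$, and fix a factorization of $y\,\alpha\,Z[b_t,j)$ over $S$. Let $i_t$ be the end of the factor containing the displayed $\alpha$. The remaining factors form a path from $i_t$ to $j$.

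The interval $[b_t,j)$ contains $t$ multiples of $\pi$. Write $t=\nu_t+\mu_t$, where $\nu_t$ counts those in $[b_t,i_t)$ and $\mu_t$ those in $[i_t,j)$. Since $\alpha$ breaks the period, $i_t-b_t$ is either less than $\pi$ or equal to the length of the longest suffix with period $\pi$ of some word of $S$. All the $b_t$ are congruent modulo $\pi$, so $\nu_t$ takes at most $k+2$ values.

Suppose that none of the $K$ paths has two boundaries congruent modulo $\pi$. By Lemma~\ref{paths}(a), each path uses each word at most once as a crossing placement. So $\mu_t$ is the sum of $\rho(x)$ over a subset of $S$, and takes at most $2^k$ values. Then $t$ takes at most $(k+2)2^k<K$ values, a contradiction.

Hence one of the paths has boundaries $i-h\pi$ and $i$ with $1\le h\le K$, and $i\to j$. Apply Lemma~\ref{paths}(b) with modulus $\pi$ to get $i\to j'$ with $j'\equiv j\pmod\pi$ and $j'-i\le2kn_z$. Replacing $i$ by $i+j-j'$ finishes the proof.
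\end{proof}

\begin{lemma}\label{saturation}
Suppose $|\Sigma|\ge2$ and $S^*$ is co-finite. Then $uZ[b,j)\in S^*$ for every word $u$ and all integers $b,j$ with $j\ge b+5Kkn_z$.
\end{lemma}

\begin{proof}
Take $i$ and $h$ from Lemma~\ref{shortcycle}. By co-finiteness, $uZ[b,i'')\in S^*$ for some large $i''\equiv i\pmod{h\pi}$. Let $i_0$ be the first boundary with $i_0\ge b$ in a factorization of this word. Then $i_0\le b+n_z$ and $i_0\to i''$. By Lemma~\ref{paths}(b), we have $i_0\to i'$ for some $i'\equiv i\pmod{h\pi}$ with
$$i'\le b+n_z+2Kkn_z\le j-2kn_z\le i.$$
Translates of the path from $i-h\pi$ to $i$ give $i'\to i$. Thus $i_0\to i'\to i\to j$.
\end{proof}

\begin{theorem}\label{linear}
If $|\Sigma|\ge2$ and $S^*$ is co-finite, then there are at most $113k^316^kn$ states $P(w)$. In particular, $\stc(S^*)\le113k^316^kn$.
\end{theorem}

\begin{proof}
Consider case (b) of Proposition~\ref{dichotomy} for a fixed $z$. The reaches $d\le6Kkn_z$ give at most $6Kkn_z8^k$ states. Let $d>6Kkn_z$. Every member of $P(w)$ is a factor of $Z$ and a prefix of a word of $S$, so it has length at most $n_z$. By Lemma~\ref{saturation}, $P(w)$ consists of {\it all} words $Z[j,d)$ with $d-n_z\le j\le d$ that are proper prefixes of words of $S$. This set depends only on $d$ modulo $\pi$, so we get at most $\pi\le n_z$ further states.

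By Lemma~\ref{sums} and the inequality $K\le4k2^k$, the total is at most
$$kn16^k+7Kk8^k\cdot4kn\le113k^316^kn. \qedhere$$
\end{proof}

Co-finiteness is essential here, as the next result shows.

\begin{theorem}\label{general}
Fix $k\ge3$ and an alphabet with at least two letters. The maximum of $\stc(S^*)$ over all sets $S$ of $k$ words of length at most $n$ is $\Theta_k(n^{k-1})$.
\end{theorem}

\begin{proof}
{\it Upper bound.} We use a standard fact about Boolean matrices \cite{Schwarz}. Suppose a digraph has at most $N$ vertices. Call a strongly connected component {\it cyclic} if it contains a cycle; its period is the gcd of its cycle lengths. If $\lambda$ is the lcm of these periods (or $1$ if there are none), then the Boolean powers of the adjacency matrix satisfy $A^{j+\lambda}=A^j$ for $j\ge N^2$.

If no word of $S$ is a prefix of another, each state has at most one member, and $\stc(S^*)\le kn+1$. So assume that some word is a prefix of another.

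Fix $z\in\cR$. Form a digraph whose vertices are the placements that agree with $Z$ and cover $0$. There are at most $N=k\lceil n/\pi\rceil\le2kn/\pi$ of them. Draw an arc from $(x,s)$ to $(x',s')$ if $(x,s)$ and $(x',s'+\pi)$, which may be equal, belong to a common path.

We claim that $\lambda\le N^{k-1}$. The vertices belonging to a word $x$ form a chain $(x,s),(x,s-\pi),\ldots$. Each arc of this chain is the only arc leaving its tail and the only arc entering its head. So a cyclic component is a union of whole chains, and there are at most $k$ such components. Each has period at most $N$. The claim follows unless there are exactly $k$ cyclic components, each a single chain with at least two vertices.

In that case every word is longer than $\pi$, so every placement in a path is crossing. The arc that closes the chain of $x$ therefore comes from two adjacent placements of $x$. By Lemma~\ref{paths}(a), $\pi$ divides $|x|$, so $x$ is a power of a conjugate of $z$. Two powers of the same conjugate would lie in one component. Thus the words of $S$ have distinct prefixes of length $\pi$, contrary to our assumption. This proves the claim.

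Now let $w=uZ[b,d)$ be as in Proposition~\ref{dichotomy}(b), and suppose that no shorter word has the same state. Let $\Lambda_j$ be the set of live placements in $uZ[b,\infty)$ covering $j\pi$, translated by $-j\pi$. For $j\ge n/\pi$, this is a set of vertices and $\Lambda_{j+1}$ is its set of successors. Hence $\Lambda_{j_0+\lambda}=\Lambda_{j_0}$ for $j_0=\lceil n/\pi\rceil+N^2$. If $d\ge(j_0+\lambda)\pi+n$, Lemma~\ref{cut} shows that deleting the last $\lambda\pi$ letters of $w$ preserves its state. So $d<(j_0+\lambda)\pi+n\le3\pi N^{k-1}$. By Proposition~\ref{dichotomy} and Lemma~\ref{sums},
$$\stc(S^*)\le kn16^k+3\cdot8^k(2kn)^{k-1}\sum_{z\in\cR}|z|^{2-k}\le kn16^k+6k8^k(2kn)^{k-1}.$$

{\it Lower bound.} Let $r=k-2$. For large $n$, Bertrand's postulate gives distinct primes $p_0,\ldots,p_r\le n/(2k)$, all of size $\Omega_k(n)$. Put $\beta_t=(\tb\ta^r)^{t-1}\tb$, and let $S$ consist of
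$$x_i=\ta^{r-i}\beta_{p_i}\ta^i\quad(0\le i\le r),\qquad y=\ta^r\beta_{p_0}\ta^{r-1}\beta_{p_1}.$$
Note that $x_i^j=\ta^{r-i}\beta_{jp_i}\ta^i$ for $j\ge1$. Put $\tau_0=p_1$, and $\tau_i=0$ for $i\ge1$.

Call $u$ {\it $j$-ready} if $u\in S^*x_0$ and $u\ta^i\in S^*$ for $0\le i\le j$. Suppose $u$ is $j$-ready, $i\le j+1\le r$, and $t>p_1$ with $t\equiv\tau_i\pmod{p_i}$. Then $u\ta^{r-1}\beta_t\ta^i\in S^*$. Indeed, for $i\ge1$ this word is $(u\ta^{i-1})x_i^{t/p_i}$, and for $i=0$ it is $u'yx_0^{(t-p_1)/p_0}$, where $u=u'x_0$. By the Chinese remainder theorem, some $u\ta^{r-1}\beta_t$ is therefore $(j+1)$-ready. Starting with $x_0$, we obtain an $(r-1)$-ready word $u$.

Put $w_t=u\ta^{r-1}\beta_t$. We claim that, for $t>p_1$ and $0\le i\le r$,
\begin{equation}\label{crt}
w_t\ta^i\in S^*\iff t\equiv\tau_i\pmod{p_i}.
\end{equation}
One direction was just shown. For the other, read a factorization from the right. A word ending in $\tb\ta^i$ has last factor $x_i$, or possibly $y$ if $i=0$. Removing $x_i$ leaves a word ending in $\tb\ta^i$ again, as long as some of $\beta_t$ remains. Since $x_i$ does not contain $\tb\ta^{r-1}\tb$, this process ends in one of two ways. A copy of $x_i$ may exhaust $\beta_t$ exactly, which requires $i\ge1$ and $p_i\mid t$. Otherwise we meet $y$, whose suffix $\beta_{p_1}$ must be a prefix of the displayed $\beta_t$; then $i=0$ and $t\equiv p_1\pmod{p_0}$. This proves (\ref{crt}).

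As $w_t(\ta^r\tb)^j=w_{t+j}$, it follows that $w_t$ and $w_{t'}$ are Myhill--Nerode inequivalent whenever $t,t'>p_1$ differ modulo some $p_i$. Hence $\stc(S^*)\ge p_0\cdots p_r=\Omega_k(n^{k-1})$.
\end{proof}

\section{Longest word omitted}

A DFA for a co-finite language cannot repeat a state while reading a rejected word. So Theorem~\ref{linear} has the following consequence.

\begin{corollary}\label{frob}
If $|\Sigma|\ge2$ and $S^*$ is co-finite, then every omitted word has length less than $113k^316^kn$.
\end{corollary}

For the lower bound we need a way to build co-finite stars from few words. A {\it detector} over an alphabet $\Gamma$ is a finite digraph whose edges are labeled by nonempty words over $\Gamma$. It has a {\it source} vertex with no incoming edges and a different {\it target} vertex with no outgoing edges. Its {\it size} is its number of vertices plus edges. A word is {\it clean} if none of its factors labels a walk from the source to the target.

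We encode vertices by positions in a block of equal letters, as is done in \cite{KSX,MS}. Doing this in two stages keeps the number of words linear.

\begin{lemma}\label{encode}
Fix $\Gamma$ and $\Sigma$ with $|\Sigma|\ge2$. From a detector of size $h$ with labels of length at most $m$, one can construct in polynomial time a set $S\subseteq\Sigma^+$ of $O(h)$ words of length $O(hm)$ such that:
\begin{itemize}
\item[(a)] $S^*$ is co-finite if and only if there are finitely many clean words;
\item[(b)] there is an injection from clean words to omitted words that does not decrease length.
\end{itemize}
\end{lemma}

\begin{proof}
A negative power of a letter at the left of a word denotes deletion of that prefix.

{\it First stage: reduction to three vertices.} Number the vertices other than the target $0,\ldots,T-1$, with source $0$. Take a new letter $\tc$ and define the morphism $\psi(\gamma)=\tc^T\gamma$ for $\gamma\in\Gamma$. Replace the label $y$ of an edge from $q$ to $q'$ by $\tc^{-q}\psi(y)\tc^{q'}$, omitting the last power if $q'$ is the target. Replace the vertices $1,\ldots,T-1$ by a single vertex $1$. Finally, add edges from the source to the target labeled $\tc^{T+1}$ and $\gamma\tc^j\gamma'$, for all $\gamma,\gamma'\in\Gamma$ and $0\le j<T$. The new detector has $O(h)$ edges, with labels of length $O(hm)$.

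A walk from source to target labeled $y$ becomes one labeled $\psi(y)$. Conversely, suppose a factor of $\psi(w)$ labels such a walk in the new detector. The walk uses no added edge. If an edge that originally entered $q'$ is followed by one that originally left $q$, the block of $\tc$'s at their junction has length $q'+T-q$, so $q=q'$. Thus the walk comes from the old detector. It follows that $w$ is clean for the old detector if and only if $\psi(w)$ is clean for the new one. Moreover, every new clean word is $\tc^i$ or $\tc^i\gamma\psi(w)\tc^j$, with $i,j\le T$ and $w$ clean. So one detector has finitely many clean words if and only if the other does.

{\it Second stage: the set $S$.} From now on ``clean'' refers to the new detector. Rename its letters $1,\ldots,g$. Choose distinct $\ta,\tb\in\Sigma$, and put $\varphi(\gamma)=\ta^{2\gamma}\tb$ and $N=2g+1$. Let $S$ consist of the following words, for all $0\le i,j<N$:
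\begin{itemize}
\item[(i)] $\ta^{N+i}$, $\ta^i\tb$, $\tb\ta^j$, and $\ta^i\sigma\ta^j$ for $\sigma\in\Sigma-\{\ta,\tb\}$;
\item[(ii)] $\ta^i\tb\ta^t\tb\ta^j$, for $0\le t<N$ with $t\notin\{2,4,\ldots,2g\}$;
\item[(iii)] $\ta^{-q}\varphi(y)\ta$, for each edge labeled $y$ from $q\in\{0,1\}$ to $1$;
\item[(iv)] $\ta^{-q}\varphi(y)\ta^j$, for each edge labeled $y$ from $q\in\{0,1\}$ to the target.
\end{itemize}
Since $N$ is a constant, $S$ has the stated size.

We first show that $\varphi(w)\ta^2\notin S^*$ when $w$ is clean. The only words of $S$ that can occur in it are $\ta^i\tb$, $\tb\ta^j$, and those of types (iii) and (iv). We claim that each of its prefixes in $S^*$ has the form $\varphi(w')\ta^o$, where $w'$ is a prefix of $w$ and $o\in\{0,1\}$, and that if $o=1$, then a suffix of $w'$ labels a walk from $0$ to $1$.

Use induction on the number of factors. The factor after such a prefix begins with $\ta$. If it is $\ta^i\tb$, the claim is preserved with $o=0$. If it has type (iii) or (iv), parity forces $q=o$, and $y$ is the next portion of $w$. Type (iv) is then impossible because $w$ is clean, and type (iii) preserves the claim with $o=1$. This proves the claim, and shows that $\varphi(w)\ta^2$ is omitted. Composing with $\psi$ gives (b) and one direction of (a).

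For the other direction, the words of type (i) generate $\ta^t\sigma$ and $\sigma\ta^t$ for all $t\ge0$ and all letters $\sigma\ne\ta$. So they generate every word that begins or ends with a letter other than $\ta$. Consequently, a word $W$ is in $S^*$ as soon as it has an occurrence of a word of $S^*$ that is neither preceded nor followed by $\ta$.

Let $W$ be omitted. By this observation and (i), $W$ contains neither $\ta^N$ nor a letter outside $\{\ta,\tb\}$. By (ii), it is $\ta^i$ or $\ta^i\tb\varphi(w)\ta^j$, with $i,j<N$. If a factor $y$ of $w$ labeled a walk from source to target, then $\varphi(y)$ together with all the $\ta$'s immediately after it would be a product of words of types (iii) and (iv), and $W$ would be in $S^*$. So $w$ is clean. Hence finitely many clean words leave only finitely many omitted words.
\end{proof}

\begin{theorem}\label{lower}
Fix $\Sigma$ with $|\Sigma|\ge2$. There is a constant $c>0$ such that, for all large $k$ and all $n\ge k$, some set $S$ of at most $k$ words of length at most $n$ has $S^*$ co-finite and $\cL\ge2^{ck}n$. If $n\ge4k^2$, the same set has $\cM\ge n^{2^{ck}}$.
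\end{theorem}

\begin{proof}
We detect errors in a binary counter, in the manner of Meyer and Stockmeyer \cite{MeSt}. For letters $\alpha,\alpha'\in\{0,1,\#\}$, say there is a {\it carry} if $\alpha=\#$ or $(\alpha,\alpha')=(1,0)$. Call a quadruple $(\alpha,\beta,\alpha',\beta')$ over this alphabet {\it legal} if one of the following holds:
\begin{itemize}
\item $\beta=\beta'=\#$ and there is no carry;
\item $\beta$ and $\beta'$ are digits, and they differ exactly when there is a carry.
\end{itemize}
Fix $h,m\ge1$. A detector of size $O(h)$ recognizes all words of $h+1$ digits, and all words $\alpha\beta y\alpha'\beta'$ with $y\in\{0,1,\#\}^{h-1}$ and $(\alpha,\beta,\alpha',\beta')$ illegal. It uses one chain of vertices for the former and one for each illegal quadruple. Add a loop labeled by a new letter $\te$ at each vertex except the source and target, and an edge labeled $\te^m$ from source to target. Now $w$ is clean if and only if it avoids $\te^m$ and the word $\bar w$ obtained by erasing $\te$ has none of the factors above.

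Let $w$ be clean, and number the cells of $\bar w$ from $0$. If $|\bar w|>2h+2$, it has consecutive occurrences of $\#$ in cells $i<j\le2h+2$, with at most $h$ digits between them. Read these digits as a number, least significant digit first. If $j+h+1<|\bar w|$, legality says that cells $i+h+1$ and $j+h+1$ hold $\#$, and that the digits between them represent the next number, without overflow. This can be repeated fewer than $2^h$ times. So $|\bar w|\le2h+2+(h+1)2^h$, and there are finitely many clean words.

On the other hand, let $B_i$ be the $h$-digit representation of $i$, least significant digit first. The word
$$\#B_0\#B_1\cdots\#B_{2^h-1}$$
is clean, and stays clean if we insert between $0$ and $m-1$ copies of $\te$ after each letter. So there are at least $m^{2^h}$ clean words, and one of them has length at least $2^hm$.

For a suitable constant $C$, Lemma~\ref{encode} gives at most $Ch$ words of length at most $Chm$ with co-finite star, $\cL\ge2^hm$, and $\cM\ge m^{2^h}$. Take $h=\lfloor k/C\rfloor$ and $m=\lfloor n/k\rfloor$. Then $m\ge n/(2k)$, which is at least $\sqrt n$ when $n\ge4k^2$. Both bounds follow.
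\end{proof}

\section{Number of omitted words}

Corollary~\ref{frob} alone gives only an exponential bound on $\cM$. To do better, we show that the short words of $S$ already confine the omitted words to a few patterns. If $S^*$ is co-finite, each letter has a power in $S$, so $|\Sigma|\le k$. In this section and the next, ``bounded'' means bounded by a computable function of $k$.

For $L\ge0$, let $S_L$ be the set of words of $S$ of length at most $L$. The complement of $S_L^*$ has a DFA with at most $q=2^{kL+1}$ states. Let $\cA_L$ be the partial DFA obtained from it by deleting the states that lie on no accepting walk. Let $r$ be the least positive integer with $2^r>2qrk$, and put $F(L)=2q+4qr$.

The $k+1$ intervals $(0,F(0)]$, $(F(0),F(F(0))],\ldots$ are disjoint, so one of them contains the length of no word of $S$. Let $(L,F(L)]$ be the first such interval, and put $\cA=\cA_L$. Both $L$ and $q$ are bounded. Call $\cA$ {\it flat} if each state has at most one outgoing transition within its strongly connected component. Each component is then a single cycle, or a single state without a loop. Automata of this kind are familiar from the study of regular languages of polynomial density \cite{SYZS}.

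\begin{lemma}\label{flat}
If $S^*$ is co-finite, then $\cA$ is flat, and the labels of its cycles have at most $k$ different Lyndon roots.
\end{lemma}

\begin{proof}
Let $Y$ label a nonempty closed walk of length at most $2qr$. Choose $u,v$ shorter than $q$ such that $\cA$ accepts every $uY^tv$. For large $t$ this word is in $S^*-S_L^*$, so it has a factor $x\in S$ with $|x|>F(L)$. Numbering the cells of $x$ from $0$, we see that $x[q,q+4qr)$ is a factor of $Y^t$. By the Fine--Wilf theorem, $x$ determines the Lyndon root of $Y$. So these words $Y$ have at most $k$ Lyndon roots in all.

If $\cA$ is not flat, some state has two closed walks of length at most $q$ whose labels $f,g$ begin with different letters. Then $\{fg,gf\}^r$ consists of $2^r$ labels of closed walks, all of one length, which is at most $2qr$. Words of equal length with the same Lyndon root are conjugate. So these labels have at least $2^r/(2qr)>k$ roots, a contradiction.
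\end{proof}

\begin{theorem}\label{count}
If $|\Sigma|\ge2$ and $S^*$ is co-finite, then $\cM=O_k(n^{k8^k})$.
\end{theorem}

\begin{proof}
Every word is in $S_L^*$ or is accepted by $\cA$. So we may delete from $S$ the words longer than $L$ that label no walk in $\cA$, without changing $S^*$.

Let $z$ be the Lyndon root of a cycle of $\cA$. Distinct $z$-runs overlap in fewer than $\pi$ cells and are longer than $2\pi$, so a cell lies in at most two of them. Call $d$ {\it special} if some word of $S$ contains a $z$-run of reach $d$ with a letter on each side of it.

There are boundedly many special values. Words of $S_L$ contribute only values $d\le L$. For any other word of $S$, fix a walk that it labels. If a run and its two neighboring letters are read within one cycle, the Fine--Wilf theorem shows that the run is shorter than $2q$. Otherwise they involve one of the fewer than $q$ transitions of the walk between components. Each such transition accounts for at most four runs.

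We claim that an omitted word has at most $8^k$ $z$-runs of nonspecial reach. For such a run, let $u$ be the prefix before its origin, and let $\Lambda(u)$ be the set of placements in $\cC_z$ that are live in $uz$. If the claim fails, some omitted word can be written $uyv$, where $u$ and $uy$ are the prefixes for two such runs and $\Lambda(u)=\Lambda(uy)$. The first run has reach less than $|y|$, by the bound on overlaps.

Let $u'\in\{u,uy\}$ and $v'=y^jv$, where $j\ge0$. Then $u'v'$ has a $z$-run with origin at the start of $v'$. Its reach is that of the first run if $j\ge1$ and that of the second if $j=0$, so it is not special. In a factorization of $u'v'$, the factor covering the origin therefore cannot cover both neighbors of the run. By Lemma~\ref{candidates} it is in $\cC_z$. Hence
$$u'v'\in S^*\iff v'\in x[-s,|x|)\,S^*\ \text{ for some }(x,s)\in\Lambda(u'),$$
where the letters of $x$ are indexed from $0$. The right side is the same for both choices of $u'$. Thus $uy^jv\in S^*$ if and only if $uy^{j+1}v\in S^*$. All these words are then omitted, contradicting co-finiteness. This proves the claim.

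Since $\cA$ is flat, each omitted word has the form
$$u_0v_1^{t_1}u_1\cdots v_l^{t_l}u_l,\qquad l\le q,$$
where $t_i$ counts the complete turns made on entering the $i$th cycle visited, and there are boundedly many choices for $(u_0,v_1,\ldots,v_l,u_l)$. Fix one choice. If $t_i\ge3$, then $v_i^{t_i}$ lies in a $z$-run, where $z$ is the Lyndon root of $v_i$. By determinism, this run ends exactly where the walk leaves the cycle or stops. So different indices give different runs. Once $t_1,\ldots,t_{i-1}$ are known, the start of the run is known, and its reach determines $t_i$.

By the claim and Lemma~\ref{flat}, at most $k8^k$ indices have $t_i\ge3$ and nonspecial reach. Fix this set of indices, and choose $t_1,t_2,\ldots$ in order. For an index in the set there are $O_k(n)$ choices, by Corollary~\ref{frob}. For any other index there are boundedly many.
\end{proof}

\section{Computational complexity}

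We begin with words that are written out in full.

\begin{theorem}\label{fpt}
For $|\Sigma|\ge2$, one can decide whether $S^*$ is co-finite, and if so compute $\cL$ and $\cM$, in time $2^{O(k)}n^{O(1)}$. Unless the Exponential Time Hypothesis fails, co-finiteness cannot be decided in time $2^{o(k)}n^{O(1)}$, even over two letters.
\end{theorem}

\begin{proof}
Answer no if $|\Sigma|>k$. Otherwise generate the states $P(w)$ by breadth-first search, and answer no if their number exceeds the bound of Theorem~\ref{linear}. If the search finishes, keep the states from which a rejecting state is reachable. The language $S^*$ is co-finite exactly when these states span an acyclic graph. In that case dynamic programming gives $\cL$ and $\cM$.

For the lower bound we reduce from $3$-coloring; compare the lower bounds for automata in \cite{FK}. Under the hypothesis, $3$-colorability of a graph with vertices $1,\ldots,h$ and edge set $E$ cannot be decided in time $2^{o(h+|E|)}$ \cite{IPZ}. We build a detector whose alphabet consists of $\#$ and three colors.

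One chain recognizes any $h+1$ consecutive colors. A second chain $s_0,\ldots,s_{h-1}$ is entered from the source on $\#$ and advances on any color. Each $s_i$ leads to the target on $\#$. For each color $\gamma$, a chain $t_{\gamma,h},\ldots,t_{\gamma,1}$ advances on any color, and $t_{\gamma,1}$ leads to the target on $\gamma$. For each edge $\{i,j\}\in E$ with $i<j$ and each $\gamma$, add an edge labeled $\gamma$ from $s_{i-1}$ to $t_{\gamma,j-i}$.

Every sufficiently long clean word has a factor $\#y\#$ in which $y$ lists the $h$ colors of a proper coloring. Conversely, for such a $y$ all words $(\#y)^t$ are clean. So Lemma~\ref{encode} gives a binary set $S$ with $k,n=O(h+|E|)$ whose star is co-finite exactly when the graph is not $3$-colorable.
\end{proof}

In Kannan's theorem the integers are written in binary. The corresponding notation for words is a {\it straight-line program}, that is, an acyclic context-free grammar with one rule for each nonterminal. Over one letter the two notations are polynomially equivalent.

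We use the following result of Barvinok and Woods \cite[Theorems 1.7 and 2.6, Corollary 3.7]{BW}, which builds on Kannan's methods. Consider a fixed number of sets $T_i(Q_i\cap\mathbb Z^{d_i})\subseteq\mathbb Z^d$, where all dimensions are fixed, the $Q_i$ are rational polytopes, and the $T_i$ are integer matrices, given in binary. Then the cardinality of any set obtained from them by unions, intersections, and differences can be computed in polynomial time.

\begin{theorem}\label{kannan}
Fix $k$. Given an alphabet $\Sigma$ and straight-line programs for the $k$ words of $S$, one can decide in polynomial time whether $S^*$ is co-finite, and if so compute $\cL$ and $\cM$.
\end{theorem}

\begin{proof}
Answer no if $|\Sigma|>k$. Compute the lengths of the words, find $L$, expand the words of $S_L$, and construct $\cA$. If $\cA$ has no states, then $S^*=\Sigma^*$. If $\cA$ is not flat, answer no, by Lemma~\ref{flat}.

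Suppose $\cA$ is flat. The {\it count vector} of a walk records how often it uses each transition. A walk from the initial state is determined by its count vector: the transitions between components determine which components are visited and where they are entered, and within a cycle only the number of steps matters. So we can identify accepted words with their count vectors.

Let $X$ be $S$ or $\Sigma$. Form a multigraph $G_X$ on the states of $\cA$, with one edge for each state $p$ and each $x\in X$ that can be read from $p$. This edge leads from $p$ to the state reached, and its weight is the count vector of the walk. All these data can be computed in polynomial time, by working upward through the programs and recording the outcome for each nonterminal and each state.

Let $V_X(R)$ be the set of total weights, with coordinate sum at most $R$, of walks in $G_X$ from the initial state to a final state. It corresponds to the words of $X^*$ of length at most $R$ that $\cA$ accepts. Since $\cA$ accepts every omitted word, the number of omitted words of length at most $R$ is
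$$M(R)=|V_\Sigma(R)-V_S(R)|.$$

Fix a final state and a set $H$ of edges of $G_X$ which, together with the initial state, forms a weakly connected graph. By Euler's theorem, the edge multiplicities of the walks to that final state using exactly the edges of $H$ are the integer solutions of the flow equations that are at least $1$ on $H$ and $0$ elsewhere. With the length bound $R$, these are the integer points of a polytope of bounded dimension. The total weight is a linear function of the multiplicities, and there are boundedly many choices of final state and $H$. The Barvinok--Woods theorem therefore computes $M(R)$ in time polynomial in the input size and $\log R$.

Take $R=n^2+113k^316^kn$, which has polynomially many digits. If $S^*$ is co-finite, all omitted words are shorter than $R$, by Corollary~\ref{frob} or by the classical bound when $|\Sigma|=1$. Conversely, if $S^*$ contains all words with length in $[R,2R)$, then it contains all longer words, since they are products of these. So $S^*$ is co-finite if and only if $M(R-1)=M(2R-1)$. In that case $\cM=M(R-1)$. If $\cM>0$, binary search finds $\cL$ as the least $t$ with $M(t)=\cM$.
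\end{proof}

\section{Conclusion}

Over two or more letters, the largest Frobenius number of $k$ words of length at most $n$ is $2^{\Theta(k)}n$, for large $k$ and $n\ge k$. Thus the exponential behavior found in \cite{KSX,MS} requires many generators, and for a fixed number of generators the problem is solvable in polynomial time, as it is for integers.

Two questions remain. Our bounds do not determine the base of the exponential in $k$. Also, the degree of the polynomial in Theorem~\ref{kannan} grows very rapidly with $k$, and we do not know whether it can be made independent of $k$.

\begin{thebibliography}{99}

\bibitem{BW} A. Barvinok and K. Woods. Short rational generating functions for lattice point problems. {\it J. Amer. Math. Soc.} {\bf 16} (2003), 957--979.

\bibitem{CP} M. Crochemore and D. Perrin. Two-way string-matching. {\it J. ACM} {\bf 38} (1991), 651--675.

\bibitem{FK} H. Fernau and A. Krebs. Problems on finite automata and the exponential time hypothesis. {\it Algorithms} {\bf 10} (2017), article 24.

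\bibitem{FW} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. {\it Proc. Amer. Math. Soc.} {\bf 16} (1965), 109--114.

\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? {\it J. Comput. System Sci.} {\bf 63} (2001), 512--530.

\bibitem{Kannan} R. Kannan. Lattice translates of a polytope and the Frobenius problem. {\it Combinatorica} {\bf 12} (1992), 161--177.

\bibitem{KSX} J.-Y. Kao, J. Shallit, and Z. Xu. The Frobenius problem in a free monoid. In {\it STACS 2008}, pp.~421--432. arXiv:0708.3224.

\bibitem{Lothaire} M. Lothaire. {\it Combinatorics on Words}. Addison-Wesley, 1983.

\bibitem{MeSt} A. R. Meyer and L. J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. In {\it 13th Symposium on Switching and Automata Theory}, 1972, pp.~125--129.

\bibitem{MS} M. Mika and M. Szyku{\l}a. The Frobenius and factor universality problems of the Kleene star of a finite set of words. {\it J. ACM} {\bf 68} (2021). arXiv:1902.06702.

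\bibitem{RA} J. L. Ram{\'\i}rez Alfons{\'\i}n. {\it The Diophantine Frobenius Problem}. Oxford University Press, 2005.

\bibitem{Schwarz} \v{S}. Schwarz. On the semigroup of binary relations on a finite set; and On a sharp estimation in the theory of binary relations on a finite set. {\it Czechoslovak Math. J.} {\bf 20} (1970), 632--679 and 703--714.

\bibitem{SYZS} A. Szilard, S. Yu, K. Zhang, and J. Shallit. Characterizing regular languages with polynomial densities. In {\it MFCS 1992}, LNCS 629, pp.~494--503.

\bibitem{Xu} Z. Xu. {\it The Frobenius Problem in a Free Monoid}. Ph.D. thesis, University of Waterloo, 2009.

\end{thebibliography}

\end{document}
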